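\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Partial regularity via Plancherel's theorem]{Partial regularity for harmonic maps and systems with antisymmetric potential, via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Rivi\`ere--Struwe theorem on the H\"older
continuity of solutions to $-\Delta u=\Om\cdot\nabla u$ with antisymmetric $\Om$.
Plancherel's theorem takes the place of Hardy spaces, $BMO$ and $L^p$ Hodge theory.
The smallness threshold does not depend on the number of equations.
\end{abstract}

\maketitle

\section{Introduction}

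In \cite{Ri}, Rivi\`ere traced H\'elein's regularity theorem \cite{He} for weakly harmonic
maps of surfaces back to a property of the linear system
\begin{equation}\label{1.1}
  -\Delta u=\Om\cdot\nabla u=\sum_{\mu=1}^m\Om_\mu\,\p_\mu u\quad\text{in }B,
\end{equation}
where $B\subset\R^m$ is the unit ball, $u\in H^1(B;\R^n)$, and $\Om_\mu\in L^2(B;so(n))$.
When $m=2$, all solutions are continuous. Rivi\`ere and Struwe \cite[Theorem 1.1]{RS}
then showed that in any dimension $u$ is locally H\"older continuous, provided that
\begin{equation}\label{1.2}
  \sup_{x\in B,\ r>0}\ r^{2-m}\int_{B_r(x)\cap B}\big(|\nabla u|^2+|\Om|^2\big)\,dx<\ep(m).
\end{equation}

Their argument has three ingredients. The first is a change of gauge. For any
$P\in H^1(B;SO(n))$, equation \eqref{1.1} gives
\begin{equation}\label{1.3}
  \dv(P\nabla u)=\Gamma\cdot P\nabla u,\qquad \Gamma=(\nabla P-P\Om)P^T,
\end{equation}
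and $P$ can be chosen so that $\dv\Gamma=0$. In \cite{RS} this is done by Uhlenbeck's
continuity method \cite{Uh} in Morrey spaces. Schikorra \cite{Sc} observed that a direct
minimization, as in the work of H\'elein \cite{He} and Chon\'e \cite{Ch}, is enough.
His is the simplest earlier proof known to us.

The second ingredient is an inequality of the type
\begin{equation}\label{1.4}
  \Big|\int a\,Z\cdot\nabla u\,dx\Big|\le CM\,\|\nabla a\|_{2}\|Z\|_{2},
  \qquad M=\sup_{x,r}\,r^{1-m}\!\int_{B_r(x)}|\nabla u|\,dx,
\end{equation}
for divergence-free $Z$. It follows from the div-curl theorem of \cite{CLMS} and the duality
of the Hardy space with $BMO$ \cite{FS}; for real-variable approaches without this duality see
\cite{Cha,CL,HSZ}. Both \cite{RS} and \cite{Sc} quote this step from the literature.
The third ingredient, again common to both papers, is a Hodge decomposition of the rotated
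gradient into three differential forms on a ball. Two of these solve boundary value problems
and are estimated by $L^p$ theory with $1<p<m/(m-1)$, and the third by Campanato's estimates.

We keep the minimizing gauge, reduce the second ingredient to Plancherel's theorem,
and dispense with the $L^p$ theory. The starting point is that for a function $f$ with
frequencies at most $\lambda$, the definition of $M$ at once gives
\begin{equation}\label{1.5}
  \int|f|^2|\nabla u|\,dx\le CM\lambda\,\|f\|_2^2 .
\end{equation}
Thus the weight $|\nabla u|$ costs each of $a$ and $Z$ half a derivative. The right side of
\eqref{1.4} has one derivative to spend, and since $\dv Z=0$ we may spend it on whichever factor
has the higher frequency. What remains is a geometric series.

Moreover, \eqref{1.4} only involves the $L^1$-norm of $\nabla u$ on balls. To estimate
this norm we pair $P\nabla u$ with a bounded field $F$ and split $F$ orthogonally in
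$L^2(\R^m)$ as $\nabla\phi+Z$. The potential $\phi$ is given by an explicit integral and is
bounded, so it can be used to test \eqref{1.3}, while $Z$ is handled by \eqref{1.4}.
No boundary value problem, maximal function, or $L^p$-bound for singular integrals is needed.
Besides Plancherel's theorem we use only the Poincar\'e inequality, Rellich's theorem, and
Morrey's Dirichlet growth theorem.

Several of these devices have precedents. Fourier methods for Jacobians go back to
Tartar \cite{Ta}. Moving a derivative between dyadic blocks is standard in paraproduct
estimates, and Littlewood--Paley theory was applied to \eqref{1.1} by Keller \cite{Ke}.
Inequality \eqref{1.5} is of Plancherel--P\'olya type. A Hodge decomposition of the test field,
in Lorentz spaces on a ball, appears in Bayer \cite{Ba}, who follows lecture notes of
Rivi\`ere. Proofs without Hardy spaces were given for sphere-valued maps in \cite{CWY}, and for
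certain planar systems with $\dv\Om\in L^q$, $q>1$, in \cite{DF}. What we add is the derivation
of \eqref{1.4} from \eqref{1.5} and the resulting $L^1$--$L^2$ proof of the following theorem.

For a ball $D$ in the domain of $u$ let
\[
  M(D)=\sup_{B_r(x)\subset D}\ r^{1-m}\int_{B_r(x)}|\nabla u|\,dx .
\]

\begin{theorem}\label{thm1}
For $m\ge1$ and $0<\alpha<1$ there is $\ep=\ep(m,\alpha)>0$ with the following property.
Let $n\ge1$, let $\Om\in L^2(B;so(n)\otimes\R^m)$, and let $u\in H^1(B;\R^n)$ be a weak
solution of \eqref{1.1}. If
\begin{equation}\label{1.6}
  \sup_{B_r(x)\subset B}\ r^{2-m}\int_{B_r(x)}|\Om|^2\,dx\le\ep
  \qquad\text{and}\qquad M(B)<\infty,
\end{equation}
then $u\in C^{0,\alpha}_{loc}(B;\R^n)$.
\end{theorem}

By the Cauchy--Schwarz inequality, \eqref{1.2} with $\ep(m)=\ep(m,1/2)$ implies \eqref{1.6}
for $\alpha=1/2$. Hence Theorem~\ref{thm1} contains the theorem of Rivi\`ere and Struwe, with
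threshold and exponent depending on $m$ alone. It was already known that $\nabla u$ need not be
small \cite{Sc} and that every $\alpha<1$ can be reached; see \cite{Ru,Sh}. As noted in
\cite{RS}, the map $x/|x|$ in dimension three shows that the smallness of $\Om$ cannot be
weakened to finiteness.

\section{Stationary harmonic maps}

We recall how Theorem~\ref{thm1} yields the regularity criterion of Evans \cite{Ev} and
Bethuel \cite{Be}, in the form given to it in \cite{RS}. This section is not used later.

Let $m\ge 2$ and let $N\subset\R^n$ be a closed submanifold of class $C^2$.
A map $u\in H^1(B;N)$ is weakly harmonic if $\int\nabla u\cdot\nabla\varphi\,dx=0$ for all
compactly supported $\varphi\in H^1\cap L^\infty$ that are tangent to $N$ along $u$.
It is stationary if its energy is also critical under variations of the domain. In that case
$r^{2-m}\int_{B_r(x)}|\nabla u|^2\,dx$ is non-decreasing in $r$ as long as
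$B_r(x)\subset B$; see \cite{Pr}.

\begin{theorem}\label{thm2}
There is $\ep_0=\ep_0(m,N)>0$ such that a stationary harmonic map $u\in H^1(B;N)$ is
H\"older continuous on $B_{R/2}(x_0)$ whenever $B_R(x_0)\subset B$ and
$R^{2-m}\int_{B_R(x_0)}|\nabla u|^2\,dx<\ep_0$.
\end{theorem}

\begin{proof}
Let $W(x)$ be the orthogonal projection onto the normal space of $N$ at $u(x)$. Then
$W=W^T=W^2$, $W\nabla u=0$, and $|\nabla W|\le C(N)|\nabla u|$. Testing with $(I-W)\varphi$
gives $-\Delta u=\nabla W\cdot\nabla u$. Since $\nabla W=W\nabla W+(\nabla W)W$, this is
\eqref{1.1} with the antisymmetric potential $\Om=W\nabla W-(\nabla W)W$.
By monotonicity, $r^{2-m}\int_{B_r(x)}|\nabla u|^2\,dx\le4^{m-2}\ep_0$ for all
$B_r(x)\subset B_{3R/4}(x_0)$. For small $\ep_0$, Theorem~\ref{thm1} applies after rescaling
$B_{3R/4}(x_0)$ to $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We write $B_r=B_r(0)$ and sum over repeated indices, with $1\le\mu,\nu\le m$.
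Matrices and tensors carry the Euclidean (Hilbert--Schmidt) norm, and $\|\cdot\|_2$ is the
$L^2$-norm. Constants $C$ depend only on $m$. This includes the constants in the $L^1$ and
$L^2$ Poincar\'e inequalities on balls, whose usual proof by integration along segments applies
unchanged to vector-valued functions.

We need two lemmas, which are proved in Sections~\ref{sec4} and~\ref{sec5}.

\begin{lemma}\label{lm1}
For $\Om\in L^2(B_1;so(n)\otimes\R^m)$ there is $P\in H^1(B_1;SO(n))$ such that
$\Gamma=(\nabla P-P\Om)P^T$, extended by zero, is divergence free on $\R^m$, and
\[
  \|\Gamma\|_2\le\|\Om\|_2,\qquad \|\nabla P\|_2\le2\|\Om\|_2 .
\]
\end{lemma}

The second lemma is \eqref{1.4}. To keep the constant independent of $n$ we allow the three
factors to be vector-valued. By a \emph{product} we mean a real trilinear form
$\langle a,z,w\rangle$ on three Euclidean spaces with $|\langle a,z,w\rangle|\le|a||z||w|$.

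\begin{lemma}\label{lm2}
Let $u\in H^1(B_4)$ with $M=M(B_4)<\infty$, let $a\in H^1_0\cap L^\infty(B_1)$, and let
$Z_1,\dots,Z_m\in L^2(\R^m)$ with $\p_\mu Z_\mu=0$. Then for any product there holds
\[
  \Big|\int_{B_1}\langle a,Z_\mu,\p_\mu u\rangle\,dx\Big|\le CM\,\|\nabla a\|_2\|Z\|_2 .
\]
\end{lemma}

Suppose first that $u\in H^1(B_4;\R^n)$ solves \eqref{1.1} on $B_4$ with $M=M(B_4)<\infty$,
and let $0<\theta\le1/4$. We claim that, with $C_0=C_0(m)$,
\begin{equation}\label{3.1}
  \|\Om\|_{L^2(B_1)}\le\theta^m
  \quad\Longrightarrow\quad
  \int_{B_\theta}|\nabla u|\,dx\le C_0\,\theta^mM .
\end{equation}

Take $P$ and $\Gamma$ from Lemma~\ref{lm1}. Since $|P\nabla u|=|\nabla u|$, it suffices to show
that $\int F_\mu\cdot P\p_\mu u\,dx\le C\theta^mM$ for all
$F_1,\dots,F_m\in C_c^\infty(B_\theta;\R^n)$ with $|F|\le1$. Given such $F$, set
\[
  \phi(x)=\frac1{|S^{m-1}|}\int\frac{x_\mu-y_\mu}{|x-y|^m}\,F_\mu(y)\,dy,
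  \qquad Z=F-\nabla\phi .
\]
Then $\phi$ is smooth and $\Delta\phi=\dv F$, so that $\dv Z=0$. This is the orthogonal
Helmholtz splitting of $F$ in $L^2(\R^m)$, and therefore $\|Z\|_2\le\|F\|_2\le C$.
From the formula for $\phi$ we read off
\begin{equation}\label{3.2}
  |\phi|\le C\ \text{ on }\R^m,\qquad
  |\phi(x)|+|Z(x)|\le C\theta^m\ \text{ for }|x|\ge1/2 .
\end{equation}
We also have the Caccioppoli inequality
\begin{equation}\label{3.3}
  \|\nabla(g\phi)\|_2\le C\|\nabla g\|_2\quad\text{for all }g\in H^1_0(B_1;\R).
\end{equation}
Indeed, for $g\in C_c^\infty(B_1)$, testing $\Delta\phi=\dv F$ with $g^2\phi$ gives
\begin{align*}
  \|\nabla(g\phi)\|_2^2&=\int F\cdot\nabla(g^2\phi)\,dx+\int|\phi|^2|\nabla g|^2\,dx\\
  &\le\|g\|_2\big(\|\nabla(g\phi)\|_2+C\|\nabla g\|_2\big)+C\|\nabla g\|_2^2,
\end{align*}
and \eqref{3.3} follows from Poincar\'e's inequality and density.

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.
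By mollification, \eqref{1.1} may be tested with any bounded $H^1$-function of compact support.
The choice $P^T\eta\phi$ yields the weak form of \eqref{1.3},
\[
  \int\p_\mu(\eta\phi)\cdot P\p_\mu u\,dx=-\int\eta\phi\cdot\Gamma_\mu P\p_\mu u\,dx .
\]
Since $F=\eta F=\eta Z+\nabla(\eta\phi)-\phi\nabla\eta$, we obtain
\begin{equation}\label{3.4}
\begin{split}
  \int F_\mu\cdot P\p_\mu u\,dx
  &=\int\eta Z_\mu\cdot P\p_\mu u\,dx-\int\eta\phi\cdot\Gamma_\mu P\p_\mu u\,dx\\
  &\qquad-\int\p_\mu\eta\ \phi\cdot P\p_\mu u\,dx\ =\ I-II-III .
\end{split}
\end{equation}
As $\nabla\eta$ vanishes on $B_{1/2}$, from \eqref{3.2} we have $|III|\le C\theta^mM$.

For the other two terms let $\bar P$ and $\bar u$ be the means of $P$ and $u$ over $B_1$.
Note that $|\bar Pw|\le|w|$ for all $w\in\R^n$. Write
\[
  \eta P=\eta\bar P+A,\qquad A=\eta(P-\bar P)\in H^1_0\cap L^\infty(B_1).
\]
By Poincar\'e's inequality, $\|\nabla A\|_2\le C\|\nabla P\|_2\le C\theta^m$.
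Using $\dv Z=0$ to integrate by parts, we find
\[
  I=\int Z_\mu\cdot A\p_\mu u\,dx-\int\p_\mu\eta\ Z_\mu\cdot\bar P(u-\bar u)\,dx .
\]
Lemma~\ref{lm2}, with the product $z\cdot aw$, bounds the first integral by
$CM\|\nabla A\|_2\|Z\|_2$. By \eqref{3.2} the second is at most
$C\theta^m\int_{B_1}|u-\bar u|\,dx$ in absolute value. Thus $|I|\le C\theta^mM$. Finally,
\[
  II=\int(\eta\phi)\cdot\Gamma_\mu\bar P\p_\mu u\,dx
     +\int(\phi^iA^{jk})\,\Gamma^{ij}_\mu\,\p_\mu u^k\,dx .
\]
We apply Lemma~\ref{lm2} to the field $\Gamma$, with the products $a\cdot z\bar Pw$ and
$a^{ijk}z^{ij}w^k$, respectively. Then we use \eqref{3.3} for $g=\eta$ and for each $g=A^{jk}$,
summing the squares over $j$ and $k$. This gives
\[
  |II|\le CM\big(\|\nabla\eta\|_2+\|\nabla A\|_2\big)\|\Gamma\|_2\le C\theta^mM,
\]
and \eqref{3.1} is proved.

Now let $u$ and $\Om$ be as in Theorem~\ref{thm1}. Choose $\theta\le1/4$ so small that
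$C_0\theta\le(\theta/4)^\alpha$, and set
\[
  \kappa=\theta/4,\qquad\ep=\theta^{2m}.
\]
Let $B_R(x_0)\subset B$. If $B_r(x)\subset B_{\kappa R}(x_0)$, then
$B_{r/\kappa}(x)\subset B_R(x_0)$. With $\rho=r/\theta$, the map $y\mapsto u(x+\rho y)$
solves \eqref{1.1} on $B_4$ with potential $\rho\,\Om(x+\rho y)$, whose norm in $L^2(B_1)$ is at
most $\theta^m$ by \eqref{1.6}. Since $M$ is invariant under this rescaling, \eqref{3.1} yields
\[
  r^{1-m}\int_{B_r(x)}|\nabla u|\,dx\le C_0\theta\,M(B_{r/\kappa}(x))
  \le\kappa^\alpha M(B_R(x_0)).
\]
Taking the supremum over $B_r(x)$, we obtain
\[
  M(B_{\kappa R}(x_0))\le\kappa^\alpha M(B_R(x_0))\quad\text{whenever }B_R(x_0)\subset B .
\]
For $0<d<1$ and $B_r(x)\subset B_{1-d}$ we iterate this, starting from $B_d(x)$, to get
\[
  \int_{B_r(x)}|\nabla u|\,dx\le(\kappa d)^{-\alpha}M(B)\,r^{m-1+\alpha};
\]
when $r\ge d$ the bound is trivial. By Morrey's theorem \cite[Theorem 7.19]{GT}, a
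$W^{1,1}$-function satisfying $\int_{B_r(x)}|\nabla u|\,dx\le Kr^{m-1+\alpha}$ on all balls in
a domain is locally of class $C^{0,\alpha}$ there. As $d$ is arbitrary, Theorem~\ref{thm1}
follows. \qed

\section{Proof of Lemma~\ref{lm1}}\label{sec4}

The argument is that of \cite{He,Ch,Sc}. We minimize
\[
  E(Q)=\|\nabla Q-Q\Om\|_2^2,\qquad Q\in H^1(B_1;SO(n)).
\]
Since $\|\nabla Q\|_2\le E(Q)^{1/2}+\|\Om\|_2$, a minimizing sequence $(Q_k)$ is bounded in
$H^1$. By Rellich's theorem a subsequence converges weakly in $H^1$ and almost everywhere to
some $P\in H^1(B_1;SO(n))$. Then $Q_k\Om\to P\Om$ in $L^2$ by dominated convergence, so $P$ is
a minimizer by weak lower semicontinuity of the norm. Both asserted bounds follow from
$\|\Gamma\|_2^2=E(P)\le E(I)=\|\Om\|_2^2$.

For $S\in so(n)$ and $\zeta\in C_c^\infty(\R^m)$, which need not vanish on $\p B_1$, we have
\[
  E(e^{t\zeta S}P)=\int_{B_1}|\Gamma+t\,\nabla\zeta\,S|^2\,dx .
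\]
Differentiating at $t=0$ gives $\int_{B_1}\p_\mu\zeta\ S^{ij}\Gamma_\mu^{ij}\,dx=0$.
The matrices $\Gamma_\mu=(\p_\mu P)P^T-P\Om_\mu P^T$ are antisymmetric, and $S\in so(n)$ is
arbitrary. Hence $\int_{B_1}\p_\mu\zeta\ \Gamma_\mu\,dx=0$, as required. \qed

\section{Proof of Lemma~\ref{lm2}}\label{sec5}

We first cut off $u$. Let $\bar u$ now denote the mean of $u$ over $B_4$, fix
$\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $v=\chi(u-\bar u)$. Then
\begin{equation}\label{5.1}
  \int_{B_r(x)}|\nabla v|\,dy\le CMr^{m-1}\quad\text{for all }x\in\R^m,\ r>0 .
\end{equation}
Indeed, by Poincar\'e's inequality the mean oscillation of $u$ over any ball in $B_4$ is at
most $CM$. This gives \eqref{5.1} for $r\ge1$. For $r<1$ we may assume that $|x|<3$.
Comparing the means of $u$ over $B_r(x),B_{2r}(x),\dots,B_1(x),B_4$, we see that the mean of
$|u-\bar u|$ over $B_r(x)$ is at most $CM(1+\log(1/r))\le CM/r$, and \eqref{5.1} again follows.

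Extending $a$ by zero, we have to estimate
\[
  T(a,Z)=\int_{\R^m}\langle a,Z_\mu,\p_\mu v\rangle\,dx .
\]
Mollification of $v$ preserves \eqref{5.1}, and $T(a,Z)$ passes to the limit because $a$ is
bounded. We may therefore assume that $v\in C_c^\infty(\R^m)$. Then $T$ is a continuous bilinear
form on $L^2\times L^2$.

Next we prove \eqref{1.5} for $v$. Fix a Schwartz function $K$ with $\widehat K=1$ on $B_1$, and
let $K_\lambda(x)=\lambda^mK(\lambda x)$. Since $|K(x)|\le C(1+|x|)^{-m}$, from \eqref{5.1} we
obtain for every $y$ that
\[
  \int|K_\lambda(x-y)|\,|\nabla v(x)|\,dx
  \le C\lambda^m\sum_{l\ge0}2^{-lm}\int_{B_{2^l/\lambda}(y)}|\nabla v|\,dx\le CM\lambda .
\]
If $f\in L^2$ and $\widehat f$ vanishes for $|\xi|>\lambda$, then $f=K_\lambda*f$, and hence
$|f|^2\le C|K_\lambda|*|f|^2$ by the Cauchy--Schwarz inequality. Fubini's theorem now gives
\begin{equation}\label{5.2}
  \int|f|^2|\nabla v|\,dx\le CM\lambda\,\|f\|_2^2 .
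\end{equation}

For $j\in\mathbb Z$ let $a^j$ and $Z^j$ be obtained by restricting the Fourier transforms of $a$
and $Z$ to the shell $2^{j-1}<|\xi|\le2^j$. These functions are smooth, $\dv Z^j=0$, and by
Plancherel's theorem
\[
  \sum_j\|\nabla a^j\|_2^2=\|\nabla a\|_2^2,\qquad\sum_j\|Z^j\|_2^2=\|Z\|_2^2,
  \qquad\|a^j\|_2\le C2^{-j}\|\nabla a^j\|_2 .
\]
The Cauchy--Schwarz inequality with weight $|\nabla v|$ and \eqref{5.2} yield
\begin{equation}\label{5.3}
  |T(a^j,Z^k)|\le CM\,2^{(j+k)/2}\|a^j\|_2\|Z^k\|_2
  \le CM\,2^{(k-j)/2}\|\nabla a^j\|_2\|Z^k\|_2 .
\end{equation}

On the other hand, set $S_{\mu\nu}=\Delta^{-1}(\p_\nu Z^k_\mu-\p_\mu Z^k_\nu)$.
Its frequencies lie in the $k$-th shell, $\|S\|_2\le C2^{-k}\|Z^k\|_2$, and
$\p_\nu S_{\mu\nu}=Z^k_\mu$ because $\dv Z^k=0$. When we integrate by parts, the term containing
$\p_\mu\p_\nu v$ drops out since $S_{\mu\nu}=-S_{\nu\mu}$. This leaves
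\[
  T(a^j,Z^k)=-\int\langle\p_\nu a^j,S_{\mu\nu},\p_\mu v\rangle\,dx ,
\]
and \eqref{5.2} yields
\begin{equation}\label{5.4}
  |T(a^j,Z^k)|\le CM\,2^{(j+k)/2}\|\nabla a^j\|_2\|S\|_2
  \le CM\,2^{(j-k)/2}\|\nabla a^j\|_2\|Z^k\|_2 .
\end{equation}

Using \eqref{5.3} for $k\le j$ and \eqref{5.4} for $k>j$, we conclude that
\[
  |T(a,Z)|\le CM\sum_{j,k}2^{-|j-k|/2}\|\nabla a^j\|_2\|Z^k\|_2
  \le CM\,\|\nabla a\|_2\|Z\|_2 ,
\]
where the last step is the Cauchy--Schwarz inequality for each fixed value of $j-k$. \qed

\end{document}
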